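# Semi-Bandit Dynamics in Congestion Games: A Short Proof of Convergence to Nash Equilibrium and No-Regret Guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of a theorem of Panageas, Skoulakis, Viano, Wang and Cevher. The theorem says that their semi-bandit gradient method has sublinear adversarial regret, and that it approaches Nash equilibrium at a polynomial rate when all agents of a congestion game use it. We derive both statements from one deterministic inequality for gradient descent, applied to two different functions. The Nash gap is bounded directly by the summand of this inequality, so the argument does not pass through stationary points. The proof covers the original algorithm and parameters, and improves the dependence on the numbers of agents and resources.

## 1 Introduction

In a congestion game, each of $n$ agents picks a feasible subset of $m$ resources, such as a path in a network. The price of a resource depends on how many agents pick it. Under *semi-bandit feedback* the game is repeated, and an agent sees only the prices of the resources she used. She may have exponentially many strategies, so useful guarantees must scale with $m$ rather than with the number of strategies. Cui, Xiong, Fazel and Du raised the following problem.

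**Question [2].** *Can one learning rule both protect each agent against arbitrary opponents and lead to an approximate Nash equilibrium (NE) in polynomially many rounds when everyone follows it?*

Panageas et al. [1] showed that it can. Their algorithm, Semi-Bandit Gradient Descent with Carathéodory Exploration (SBGD-CE), is simple, but its two guarantees rest on two separate and fairly long analyses.

**Our Contribution.** We prove both guarantees from a single lemma.

- ***No-regret guarantees.*** With the default parameters of [1], the regret is $O(m^2T^{4/5})$, in expectation and with high probability, against adaptive adversaries.
- ***Convergence to NE.*** We obtain both convergence bounds of [1], without the factor $\log T$ that appears in their proofs.
- ***One choice of parameters.*** In [1], the regret bound and the faster convergence bound use different parameters. We give one choice that achieves both and requires knowledge of neither $n$ nor $T$.

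**Remark 1.1 (Notion of convergence).** As in [1, 2], convergence means that the expected Nash gap of the profiles played, averaged over time, is at most $\epsilon$. Corollary 2 explains what this says about individual rounds.

*Table 1: Comparison with [1]. The parameter choices are defined in Section 3.2.*

| Parameters | Analysis | Adversarial regret | Rounds to reach an $\epsilon$-NE |
|---|---|---|---|
| (I), default in [1] | [1] | $\tilde O(m^2T^{4/5})$ | $O(n^{7.5}m^{12.5}/\epsilon^5)$ |
| (I) | this work | $O(m^2T^{4/5})$ | $O((n^5m^5+m^{10})/\epsilon^5)$ |
| (II), tuned in [1] | [1] | not stated | $O(n^{6.5}m^7/\epsilon^5)$ |
| (II) | this work | $\mathrm{poly}(n,m)\,T^{4/5}$ | $O(n^{6.5}m^7/\epsilon^5)$ |
| (III) | this work | $O(m^{8/5}T^{4/5})$ | $O(n^5m^7/\epsilon^5)$ |

**Our Techniques and Related Work.** The convergence proof of [1] follows Davis and Drusvyatskiy [4] and Leonardos et al. [6]. It starts from a descent inequality for the Moreau envelope of the potential and then makes four conversions:

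1. Convexity and optimality conditions for the proximal problem bound the distance from an iterate to its proximal point.
2. A comparison of projections onto different polytopes transfers this bound to a second proximal sequence, defined on the final polytope.
3. The result is turned into a bound on the projected-gradient mapping.
4. Stationarity results from the literature turn that into a bound on the Nash gap.

Regret is treated separately, with its own telescoping argument, an estimate for the drift of a moving comparator, and two concentration lemmas.

We keep the descent inequality and remove all four conversions. In their place, we compare the proximal point with the point at which a single agent takes a short step towards her best response. This bounds the Nash gap at once (Lemma 4). The same descent inequality, applied to the $\ell_1$ distance from a fixed strategy, gives the regret bound with no drift estimate and with one martingale. In both applications we use only the definition of the proximal point as a minimizer.

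Several ingredients are known, and we reprove them.

- For a fixed feasible set, Lemma 2 is the *proximal regret* bound of Cai, Daskalakis, Luo, Wei and Zheng [3]; see also Ahunbay [15]. Its one-step inequality comes from [4] and is used for growing sets in [1]. Its summation is that of Zinkevich [5].
- Fatkhullin and He [7] also bound a Moreau envelope by inserting a test point. Our test point is a Frank–Wolfe step, as in [8, 2].
- The mixture in Lemma 1 and the multilinear form of Rosenthal's potential [10] are taken from [1]. Identity (4) is familiar from the analysis of EXP3 [9].

Our contribution is the direct reduction of both guarantees to Lemma 2. Apart from textbook facts, their proofs use only the Azuma–Hoeffding inequality.

**Further Related Work.** Dadi et al. [11] extend [1] to bandit feedback, with larger exponents in $n$ and $m$. Dong, Wang and Yu [12] study a Frank–Wolfe method for potential games. Their analysis tracks the error of a recursive gradient estimator and tunes exploration to the horizon, and they outline an extension to congestion games. Michou, Kontalexi and Fotakis [13] prove last-iterate rates and self-play regret bounds for symmetric congestion games with observed loads. Etesami [14] bounds the time-averaged Nash gap in Markov congestion games.

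## 2 Preliminaries and Our Results

### 2.1 Congestion Games

Let $E$ be the set of resources, with $|E|=m$. We identify subsets of $E$ with their indicator vectors. Agent $i\in[n]$ has a strategy set $\mathcal P_i\subseteq\{0,1\}^E$. Resource $e$ has a cost function $c_e:\{1,\dots,n\}\to[0,C]$, where $C$ is the quantity called $c_{\max}$ in [1]. In the profile $p=(p_1,\dots,p_n)$, agent $i$ pays
$$\mathrm{cost}_i(p)=\sum_{e\in p_i}c_e\Big(\sum_j p_{j,e}\Big).$$
In a mixed profile $\pi=(\pi_1,\dots,\pi_n)$ the agents randomize independently, and $\mathrm{cost}_i(\pi)$ is the expected cost.

**Definition 2.1 (Nash gap).** Let
$$\mathrm{Gap}(\pi)=\max_{i\in[n]}\ \max_{q\in\mathcal P_i}\big[\mathrm{cost}_i(\pi)-\mathrm{cost}_i(q,\pi_{-i})\big]\in[0,Cm].$$
The profile $\pi$ is an *$\epsilon$-NE* if $\mathrm{Gap}(\pi)\le\epsilon$. By linearity, allowing mixed deviations gives the same notion.

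We write $\|\cdot\|$ for the Euclidean norm and $\Pi_K$ for Euclidean projection onto $K$. The $O(\cdot)$ notation treats $C$ as a constant, and the theorems give the dependence on $C$ explicitly.

### 2.2 Implicit Description of the Strategy Space

Agent $i$ is given the polytope $\mathcal X_i=\mathrm{conv}(\mathcal P_i)\subseteq[0,1]^E$ as a system of linear inequalities. This description can be exponentially shorter than a list of $\mathcal P_i$, as it is for paths in an acyclic network. The points of $\mathcal X_i$ are exactly the marginal vectors $\mathbb E_{p\sim\pi_i}[p]$ of mixed strategies.

### 2.3 Semi-Bandit Learning Dynamics

**Protocol 1 (Online Resource Selection).** In each round $t$:

1. Agent $i$ chooses a distribution $\pi_i^t$ on $\mathcal P_i$.
2. An adversary who knows $\pi_i^t$ and the past chooses $c_i^t\in\mathbb R^E$ with $\|c_i^t\|_\infty\le C$.
3. The agent draws $p_i^t\sim\pi_i^t$, pays $\langle c_i^t,p_i^t\rangle$, and observes $c^t_{i,e}$ for $e\in p_i^t$.

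**Protocol 2 (Game Dynamics).** In each round the agents draw their strategies independently given the past. Each observes the costs of the resources she used.

For agent $i$, Protocol 2 is the instance of Protocol 1 in which
$$c^t_{i,e}=c_e\Big(1+\sum_{j\ne i}p^t_{j,e}\Big).\tag{1}$$
Indeed, given the past, this vector is independent of her own draw.

**Definition 2.2 (Regret).** For $p\in\mathcal P_i$, let $\mathrm{Reg}_T(p)=\sum_{t=1}^T\langle c_i^t,p_i^t-p\rangle$. The *expected regret* is $\max_p\mathbb E\,\mathrm{Reg}_T(p)$, and the *realized regret* is $\max_p\mathrm{Reg}_T(p)$.

**Main Result (Panageas et al. [1]).** *There is a polynomial-time semi-bandit algorithm with regret $O(m^2T^{4/5})$ in Protocol 1 whose use by all agents in Protocol 2 gives convergence to an $\epsilon$-NE in $O(n^{6.5}m^7/\epsilon^5)$ rounds.*

Section 3 recalls the algorithm and states the precise bounds. Section 4 proves the regret bound, and Section 5 proves convergence. The appendices contain the routine verifications and an example.

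## 3 Semi-Bandit Gradient Descent with Carathéodory Exploration

### 3.1 Exploring via Carathéodory Decomposition

**Definition 3.1.** Let $E_i$ be the set of resources that occur in some strategy of agent $i$. Put $m_i=|E_i|$, which we may assume is positive. For $\mu>0$, the *bounded-away polytope* is
$$\mathcal X_i^\mu=\{x\in\mathcal X_i:\ x_e\ge\mu\text{ for all }e\in E_i\}.$$

Every point of $\mathcal X_i$ vanishes outside $E_i$. The next lemma shows that $\mathcal X_i^\mu$ is nonempty and comes close to every strategy.

**Lemma 1.** *If $0<\mu\le1/m_i$ and $p\in\mathcal P_i$, then some $u\in\mathcal X_i^\mu$ satisfies $\|u-p\|_1\le m^2\mu$.*

*Proof.* For each $e\in E_i$, choose a strategy $q^e$ containing $e$. The convex combination $u=(1-m_i\mu)p+\mu\sum_{e\in E_i}q^e$ lies in $\mathcal X_i^\mu$, and $\|u-p\|_1\le\mu\sum_e\|q^e-p\|_1\le m^2\mu$. ∎

A *Carathéodory decomposition* of $x\in\mathcal X_i$ is a distribution with mean $x$ supported on at most $m+1$ strategies. The size of the support matters only for the running time.

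### 3.2 The Algorithm and Formal Guarantees

For parameters $a,b>0$, set
$$\gamma_t=a\,t^{-3/5},\qquad \mu_{i,t}=\min\{1/m_i,\ b\,t^{-1/5}\},\qquad K_{i,t}=\mathcal X_i^{\mu_{i,t}}.$$
The sets $K_{i,t}$ grow with $t$.

> **Algorithm 1 (SBGD-CE [1], for agent $i$).** Start from any $x_i^1\in K_{i,1}$. In round $t=1,2,\dots$:
>
> 1. Compute a Carathéodory decomposition $\pi_i^t$ of $x_i^t$, and play $p_i^t\sim\pi_i^t$.
> 2. Set $\hat c^t_{i,e}=c^t_{i,e}/x^t_{i,e}$ for $e\in p_i^t$, and $\hat c^t_{i,e}=0$ otherwise.
> 3. Set $x_i^{t+1}=\Pi_{K_{i,t+1}}[x_i^t-\gamma_t\hat c_i^t]$.

Each round takes time polynomial in the implicit description (Appendix A). The following two theorems hold for all $a,b>0$ and all $T\ge1$.

**Theorem 3.2 (Regret).** *In Protocol 1, the expected regret of Algorithm 1 is at most*
$$R_T:=\frac{2m}{a}\,T^{3/5}+\Big(\frac{5aC^2m}{4b^2}+\frac{15}{4}\,bCm^2\Big)T^{4/5}.$$
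*For every $\delta\in(0,1)$, with probability at least $1-\delta$ the realized regret is at most*
$$R_T+\frac{Cm}{b}\,T^{7/10}\sqrt{2\big(m+\ln(1/\delta)\big)}.$$

**Theorem 3.3 (Convergence).** *If all agents run Algorithm 1 with the same $a$ and $b$, then*
$$\frac1T\sum_{t=1}^T\mathbb E\,\mathrm{Gap}(\pi^t)\le\kappa\,T^{-1/5},\qquad\text{where}\quad \kappa:=\frac54\,bCm^2+m\sqrt{\frac{2Cn}{a}+\frac{5aC^3n^2}{2b}}.$$

**Corollary 1.** *The average expected gap is at most $\epsilon$ for every $T\ge\kappa^5/\epsilon^5$. In particular:*

- *(I) For $a=b=1$, the regret is $O(m^2T^{4/5})$ and $\kappa^5=O(n^5m^5+m^{10})$.*
- *(II) For $a=\Theta(m^{-4/5}n^{-8/5}C^{-1})$ and $b=\Theta(n^{-6/5}m^{-11/10})$, we have $\kappa^5=O(n^{6.5}m^7)$.*
- *(III) For $a=b=m^{-3/5}$, the regret is $O(m^{8/5}T^{4/5})$ and $\kappa^5=O(n^5m^7)$.*

*The regret bounds hold for the expected regret. After multiplication by $\sqrt{1+\ln(1/\delta)}$, they hold for the realized regret with probability at least $1-\delta$.*

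Choices (I) and (II) are those of [1], and choice (III) gives both halves of the Main Result at once.

**Corollary 2.** *If $T\ge\kappa^5/\epsilon^5$, each of the following holds with probability at least $1-\delta$.*

- *At least $(1-\delta)T$ of the profiles $\pi^1,\dots,\pi^T$ are $(\epsilon/\delta^2)$-NE.*
- *The profile of a uniformly random round is an $(\epsilon/\delta)$-NE.*

**Remark 3.4.** The display in [1, Theorem 3.6] has a factor $m$, whereas the Main Result of [1] and the remark after that theorem have $m^2$. Appendix B shows that $m^2$ is the correct order for the parameters used there.

## 4 Proof of Theorem 3.2

We begin with some observations used in both proofs. Fix $T$ and put $\nu=bT^{-1/5}$. If $\nu>1/m$, then $R_T\ge CmT$ and $\kappa T^{-1/5}\ge Cm$, so both theorems are trivial. We therefore assume $\nu\le1/m$. Then $x^t_{i,e}\ge\nu$ for all $t\le T$ and $e\in E_i$. Comparison with integrals gives
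$$\sum_{t=1}^T\gamma_t\le\frac52\,aT^{2/5},\qquad\sum_{t=1}^Tt^{-1/5}\le\frac54\,T^{4/5}.\tag{2}$$

Let $e\in E_i$. Given the past and $c_i^t$, the estimate $\hat c^t_{i,e}$ equals $c^t_{i,e}/x^t_{i,e}$ with probability $x^t_{i,e}$ and is zero otherwise. Under this conditioning,
$$\mathbb E\,\hat c^t_{i,e}=c^t_{i,e},\qquad \mathbb E\,(\hat c^t_{i,e})^2\le\frac{C^2}{\nu},\qquad \max\big\{|\hat c^t_{i,e}|,\ |\hat c^t_{i,e}-c^t_{i,e}|\big\}\le\frac C\nu.\tag{3}$$
Moreover, for every outcome of the draw,
$$\langle\hat c_i^t,x_i^t\rangle=\langle c_i^t,p_i^t\rangle.\tag{4}$$

Both theorems rest on the following deterministic lemma.

**Lemma 2 (Proximal regret on growing sets; cf. [3, 4]).** *Let $K_1\subseteq\dots\subseteq K_{T+1}$ be compact convex sets, and let $\gamma_1\ge\dots\ge\gamma_T>0$. Let $x^1\in K_1$ and $x^{t+1}=\Pi_{K_{t+1}}[x^t-\gamma_tg^t]$, where the vectors $g^t$ are arbitrary. Let $f:K_{T+1}\to[0,B]$ be continuous, and let*
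$$y^t\in\operatorname*{arg\,min}_{y\in K_t}\Big\{f(y)+\tfrac12\|x^t-y\|^2\Big\}.$$
*Then*
$$\sum_{t=1}^T\langle g^t,x^t-y^t\rangle\le\frac B{\gamma_T}+\frac12\sum_{t=1}^T\gamma_t\|g^t\|^2.$$

*Proof.* Let $W_t$ be the value of the minimum, so that $0\le W_t\le f(x^t)\le B$. Since $y^t\in K_{t+1}$, projecting onto $K_{t+1}$ does not increase the distance to $y^t$. Hence
$$
\begin{aligned}
W_{t+1}&\le f(y^t)+\tfrac12\|x^{t+1}-y^t\|^2\\
&\le f(y^t)+\tfrac12\|x^t-\gamma_tg^t-y^t\|^2
= W_t-\gamma_t\langle g^t,x^t-y^t\rangle+\tfrac12\gamma_t^2\|g^t\|^2.
\end{aligned}
$$
Divide by $\gamma_t$ and sum over $t$. With the convention $1/\gamma_0=0$, the claim follows from
$$\sum_{t=1}^T\frac{W_t-W_{t+1}}{\gamma_t}\le\sum_{t=1}^TW_t\Big(\frac1{\gamma_t}-\frac1{\gamma_{t-1}}\Big)\le\frac B{\gamma_T}.\qquad∎$$

In both applications we break ties lexicographically. Then $y^t$ is a function of $x^t$, so it is determined before the draws of round $t$.

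*Proof of Theorem 3.2.* We drop the index $i$. Fix a strategy $p$, and apply Lemma 2 with
$$g^t=\hat c^t,\qquad f(y)=2\|y-p\|_1,\qquad B=2m.$$

We first check that $y^t$ is close to $p$. Let $u\in K_t$ be the point that Lemma 1 gives for $p$. On the unit cube, the function $y\mapsto\frac12\|x^t-y\|^2$ is $1$-Lipschitz for the $\ell_1$ norm. The minimality of $y^t$ therefore gives
$$2\|y^t-p\|_1\le2\|u-p\|_1+\|u-y^t\|_1\le3\|u-p\|_1+\|y^t-p\|_1.$$
Thus $\|y^t-p\|_1\le3m^2b\,t^{-1/5}$.

By (4),
$$\mathrm{Reg}_T(p)=\underbrace{\sum_{t=1}^T\langle\hat c^t,x^t-y^t\rangle}_{(\mathrm A)}+\underbrace{\sum_{t=1}^T\langle c^t,y^t-p\rangle}_{(\mathrm B)}+\underbrace{\sum_{t=1}^T\langle\hat c^t-c^t,y^t\rangle}_{(\mathrm M)}.$$
By (3), $\|\hat c^t\|^2\le mC^2/\nu^2$. Lemma 2, the bound on $\|y^t-p\|_1$ and (2) now yield
$$(\mathrm A)\le\frac{2m}{a}T^{3/5}+\frac{5aC^2m}{4b^2}T^{4/5},\qquad(\mathrm B)\le\frac{15}4\,bCm^2T^{4/5}.$$
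So $\mathrm{Reg}_T(p)\le R_T+(\mathrm M)$ for every outcome.

The point $y^t$ is supported on $E_i$ and is determined before $p^t$ is drawn. By (3), the terms of $(\mathrm M)$ are therefore martingale differences of absolute value at most $D=Cm/\nu$. Taking expectations proves the first claim.

The Azuma–Hoeffding inequality [18] states that a sum of $T$ martingale differences, each bounded by $D$ in absolute value, exceeds $D\sqrt{2T\lambda}$ with probability at most $e^{-\lambda}$. Take $\lambda=m+\ln(1/\delta)$. A union bound over the at most $2^m$ strategies $p$ proves the second claim. ∎

## 5 Proof of Theorem 3.3

We now apply Lemma 2 to all agents together, with $f$ a multiple of the potential.

**Definition 5.1 (Fractional potential).** For $x\in[0,1]^{[n]\times E}$, let $\xi_{j,e}$ be independent Bernoulli variables with means $x_{j,e}$. Define
$$\Phi(x)=\sum_{e\in E}\mathbb E\Bigg[\sum_{k=1}^{\xi_{1,e}+\dots+\xi_{n,e}}c_e(k)\Bigg],\qquad L=Cn.$$

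**Lemma 3.** *The function $\Phi$ takes values in $[0,Lm]$ and is affine in each block $x_i$. For all $x,y$ in its domain,*
$$\frac{\partial\Phi}{\partial x_{i,e}}(x)=\mathbb E\,c_e\Big(1+\sum_{j\ne i}\xi_{j,e}\Big)\in[0,C],\tag{5}$$
$$\langle\nabla\Phi(x),x-y\rangle\ge\Phi(x)-\Phi(y)-\frac L2\|x-y\|^2.\tag{6}$$

*Proof.* The summand for $e$ lies in $[0,Cn]$ and is a multilinear function of $x_{1,e},\dots,x_{n,e}$ alone. This gives the first two claims. Switching $\xi_{i,e}$ from $0$ to $1$ adds $c_e(1+\sum_{j\ne i}\xi_{j,e})$ to the inner sum, which gives (5).

The right side of (5) is again multilinear with values in $[0,C]$. So all second derivatives of $\Phi$ lie in $[-C,C]$, and those involving two different resources vanish. For $d=y-x$, at every point of the domain,
$$|d^\top\nabla^2\Phi\,d|\le C\sum_e\Big(\sum_i|d_{i,e}|\Big)^2\le Cn\|d\|^2.$$
Taylor's theorem gives (6). ∎

Let $x^t=(x_1^t,\dots,x_n^t)$, and let $\mathbb E_t$ denote expectation given the past, before any draw of round $t$. For each fixed $e$, the variables $p^t_{j,e}$ are conditionally independent with means $x^t_{j,e}$. Comparing (1) with (5) gives
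$$\mathbb E_t\,c_i^t=\nabla_i\Phi(x^t),\qquad\text{and hence}\qquad\mathrm{Gap}(\pi^t)=\max_i\max_{q\in\mathcal P_i}\langle\nabla_i\Phi(x^t),x_i^t-q\rangle.\tag{7}$$

### 5.1 From proximal regret to the Nash gap

Put $K_t=\prod_iK_{i,t}$ and $g^t=(\hat c_1^t,\dots,\hat c_n^t)$. Projection onto a product acts on each factor separately, so $x^{t+1}=\Pi_{K_{t+1}}[x^t-\gamma_tg^t]$. Lemma 2 therefore applies with
$$f=\Phi/L,\qquad B=m.$$
Let $y^t$ be the corresponding minimizers.

**Lemma 4.** *For every $t$ and every $\alpha\in[0,1]$,*
$$\langle\nabla\Phi(x^t),x^t-y^t\rangle\ge\alpha\Big(\mathrm{Gap}(\pi^t)-bCm^2t^{-1/5}\Big)-\frac{Lm}2\alpha^2.$$

*Proof.* Let $i$ and $q$ attain the maximum in (7), and let $u\in K_{i,t}$ be the point that Lemma 1 gives for $q$. Obtain $z\in K_t$ from $x^t$ by replacing $x_i^t$ with $(1-\alpha)x_i^t+\alpha u$. We use in turn (6), the minimality of $y^t$, and the fact that $\Phi$ is affine in block $i$:
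$$
\begin{aligned}
\langle\nabla\Phi(x^t),x^t-y^t\rangle
&\ge\Phi(x^t)-\Phi(y^t)-\tfrac L2\|x^t-y^t\|^2\\
&\ge\Phi(x^t)-\Phi(z)-\tfrac L2\|x^t-z\|^2\\
&=\alpha\langle\nabla_i\Phi(x^t),x_i^t-u\rangle-\tfrac L2\alpha^2\|x_i^t-u\|^2.
\end{aligned}
$$
By (5) and (7), the last inner product is at least $\mathrm{Gap}(\pi^t)-C\|u-q\|_1$. The claim follows from $\|u-q\|_1\le m^2b\,t^{-1/5}$ and $\|x_i^t-u\|^2\le m$. ∎

*Proof of Theorem 3.3.* The vector $x^t-y^t$ is determined by the past, and its $i$-th block is supported on $E_i$. By (3) and (7),
$$\mathbb E_t\langle g^t,x^t-y^t\rangle=\langle\nabla\Phi(x^t),x^t-y^t\rangle,\qquad\mathbb E_t\|g^t\|^2\le\frac{nmC^2}{\nu}.$$
Taking expectations in Lemma 2 and using (2), we obtain
$$\sum_{t=1}^T\mathbb E\langle\nabla\Phi(x^t),x^t-y^t\rangle\le Q:=\Big(\frac ma+\frac{5aC^2nm}{4b}\Big)T^{3/5}.$$
Insert Lemma 4 and divide by $\alpha T$. For every $\alpha\in(0,1]$,
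$$\frac1T\sum_{t=1}^T\mathbb E\,\mathrm{Gap}(\pi^t)\le\frac54\,bCm^2T^{-1/5}+\frac{Lm\alpha}2+\frac Q{\alpha T}.$$
For $\alpha=\sqrt{2Q/(LmT)}$, the last two terms add up to
$$Lm\alpha=m\sqrt{\frac{2Cn}a+\frac{5aC^3n^2}{2b}}\;T^{-1/5}.$$
This proves the theorem if $\alpha\le1$. If $\alpha>1$, then $\kappa T^{-1/5}\ge Lm\alpha>Cm$, and the theorem holds trivially. ∎

## 6 Conclusion

Both guarantees of SBGD-CE are instances of its proximal regret bound. Taking $f$ to be a multiple of the distance from a fixed strategy bounds the regret, and taking $f$ to be a multiple of the potential bounds the Nash gap. Like the original proof, this argument controls the time-averaged gap and gives no rate for the last iterate.

## References

[1] I. Panageas, S. Skoulakis, L. Viano, X. Wang, V. Cevher. Semi bandit dynamics in congestion games: Convergence to Nash equilibrium and no-regret guarantees. ICML 2023. arXiv:2306.15543.

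[2] Q. Cui, Z. Xiong, M. Fazel, S. S. Du. Learning in congestion games with bandit feedback. NeurIPS 2022. arXiv:2206.01880.

[3] Y. Cai, C. Daskalakis, H. Luo, C.-Y. Wei, W. Zheng. Proximal regret and proximal correlated equilibria: A new tractable solution concept for online learning and games. arXiv:2511.01852.

[4] D. Davis, D. Drusvyatskiy. Stochastic subgradient method converges at the rate $O(k^{-1/4})$ on weakly convex functions. arXiv:1802.02988.

[5] M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.

[6] S. Leonardos, W. Overman, I. Panageas, G. Piliouras. Global convergence of multi-agent policy gradient in Markov potential games. ICLR 2022. arXiv:2106.01969.

[7] I. Fatkhullin, N. He. Taming nonconvex stochastic mirror descent with general Bregman divergence. arXiv:2402.17722.

[8] S. Lacoste-Julien. Convergence rate of Frank-Wolfe for non-convex objectives. arXiv:1607.00345.

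[9] P. Auer, N. Cesa-Bianchi, Y. Freund, R. E. Schapire. The nonstochastic multiarmed bandit problem. SIAM J. Comput. 32 (2002).

[10] R. W. Rosenthal. A class of games possessing pure-strategy Nash equilibria. Int. J. Game Theory 2 (1973).

[11] L. Dadi, I. Panageas, S. Skoulakis, L. Viano, V. Cevher. Polynomial convergence of bandit no-regret dynamics in congestion games. arXiv:2401.09628.

[12] J. Dong, B. Wang, Y. Yu. Convergence to Nash equilibrium and no-regret guarantee in (Markov) potential games. AISTATS 2024. arXiv:2404.06516.

[13] K. Michou, M. Kontalexi, D. Fotakis. Last-iterate equilibrium learning in symmetric congestion games under semi-bandit feedback. arXiv:2611.34861.

[14] S. R. Etesami. High-probability Nash regret for decentralized learning in Markov $\alpha$-potential games: Episodic and fully online asynchronous algorithms with applications to Markov congestion games. arXiv:2609.14959.

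[15] M. Ş. Ahunbay. First-order (coarse) correlated equilibria in non-concave games. arXiv:2403.18174.

[16] M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.

[17] M. K. Kozlov, S. P. Tarasov, L. G. Khachiyan. The polynomial solvability of convex quadratic programming. USSR Comput. Math. Math. Phys. 20 (1980).

[18] K. Azuma. Weighted sums of certain dependent random variables. Tôhoku Math. J. 19 (1967).

## Appendix A Proofs of Section 3

### A.1 Running time

The implementation is that of [1], and as there we disregard numerical rounding. For a rational polytope in $\mathbb R^m$ given by linear inequalities, the following tasks take polynomial time:

- linear optimization [16];
- writing a point as a convex combination of at most $m+1$ vertices [16];
- Euclidean projection [17].

A resource $e$ lies in $E_i$ exactly when $\max_{x\in\mathcal X_i}x_e=1$, so $m$ linear programs determine $E_i$. Each round then requires one decomposition in $\mathcal X_i$, whose vertices are the strategies, and one projection onto $K_{i,t+1}$.

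### A.2 Proof of Corollary 1

The first assertion is immediate from Theorem 3.3. For the rest, note that
$$\kappa=O\big(bm^2+m\sqrt{n/a}+nm\sqrt{a/b}\big),\qquad R_T=O\big(m/a+am/b^2+bm^2\big)\,T^{4/5}.$$
The three terms of $\kappa$ have the following orders.

| | $bm^2$ | $m\sqrt{n/a}$ | $nm\sqrt{a/b}$ | $\kappa$ |
|---|---|---|---|---|
| (I) | $m^2$ | $n^{0.5}m$ | $nm$ | $O(m^2+nm)$ |
| (II) | $n^{-1.2}m^{0.9}$ | $n^{1.3}m^{1.4}$ | $n^{0.8}m^{1.15}$ | $O(n^{1.3}m^{1.4})$ |
| (III) | $m^{1.4}$ | $n^{0.5}m^{1.3}$ | $nm$ | $O(nm^{1.4})$ |

Similarly, $R_T=O(m^2T^{4/5})$ under (I), and $R_T=O(m^{8/5}T^{4/5})$ under (III).

It remains to bound the realized regret. If $T\le m^5$, it is at most $CmT\le Cm^2T^{4/5}$. If $T\ge m^5$, then $\sqrt m\le T^{1/10}$, and the deviation term in Theorem 3.2 is at most
$$\frac{Cm}{b}\,T^{4/5}\sqrt{2(1+\ln(1/\delta))}.$$
This proves the claim for (I), and for (III) when $T\ge m^5$.

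To get the sharper exponent $8/5$ under (III) for smaller $T$, we use the variance of the terms of $(\mathrm M)$. We may assume $T\ge m^3$, since otherwise $CmT\le Cm^{8/5}T^{4/5}$. By (3) and the Cauchy–Schwarz inequality, each term $Z$ of $(\mathrm M)$ has conditional second moment at most $C^2m^2/\nu$. Put $\theta=\nu/(Cm)$, so that $|\theta Z|\le1$. Since $e^s\le1+s+s^2$ for $|s|\le1$, the conditional mean of $e^{\theta Z}$ is at most $e^\nu$. Markov's inequality and the same union bound show that, with probability at least $1-\delta$, every strategy $p$ satisfies
$$(\mathrm M)\le \frac{m+\ln(1/\delta)}{\eta}+\frac{\eta\,TC^2m^2}{\nu}$$
for $\eta=\theta$, and by the same argument for any fixed $\eta\in(0,\theta]$.

Write $\lambda=m+\ln(1/\delta)$. If $\lambda\le\nu T$, the choice $\eta=\theta\sqrt{\lambda/(\nu T)}$ gives $(\mathrm M)\le2Cm\sqrt{\lambda T/\nu}$. If $\lambda>\nu T$, this quantity exceeds the trivial regret bound $CmT$. In both cases the realized regret is at most $R_T+2Cm\sqrt{\lambda T/\nu}$. Under (III), with $T\ge m^3$,
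$$2Cm\sqrt{\lambda T/\nu}\le2Cm^{9/5}T^{3/5}\sqrt{1+\ln(1/\delta)}\le2Cm^{8/5}T^{4/5}\sqrt{1+\ln(1/\delta)}.$$
This refinement is not needed for the Main Result, whose bound $O(m^2T^{4/5})$ already follows under (III) from the two cases $T\le m^5$ and $T\ge m^5$. ∎

### A.3 Proof of Corollary 2

Gaps are nonnegative. By Theorem 3.3 and Markov's inequality, $\sum_t\mathrm{Gap}(\pi^t)\le\epsilon T/\delta$ with probability at least $1-\delta$. On this event, at most $\delta T$ rounds have a gap larger than $\epsilon/\delta^2$. For the second claim, apply Markov's inequality to the gap in a uniformly random round, whose mean is at most $\epsilon$. ∎

## Appendix B On the Factor $m^2$ in the Regret

Take $m=2k+1$ resources: $k$ *tolls* of constant cost $1$, $k$ *exits* of cost $0$, and one *bypass* of cost $0$. A strategy consists either of the bypass alone, or of all the tolls together with exactly one exit. The best strategy has cost $0$.

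Run Algorithm 1 with $a=b=1$ for $T\ge m^5$ rounds. In every round, each exit is used with probability at least $T^{-1/5}$. These $k$ events are disjoint, and each of them costs $k$. The expected regret is therefore at least $k^2T^{4/5}=\Omega(m^2T^{4/5})$.

A bound of $O(mT^{4/5}\log(1/\delta))$ holding with probability $1-\delta$ for every $\delta\le1/2$ would integrate to an expected regret of $O(mT^{4/5})$. So the factor $m^2$ cannot be replaced by $m$ for these parameters.
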